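# A short proof of the mirabolic Satake equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the mirabolic Satake equivalence of Braverman, Finkelberg, Ginzburg and Travkin, including its three monoidal structures and its loop-equivariant version. The Thom isomorphism shows that the relevant Ext algebra is a Poisson subalgebra of $\mathcal O(T^*GL_N)$ with degree zero part $\mathcal O(\mathrm{Mat}_N)$. Brackets with matrix entries then identify it with $\mathcal O(T^*\mathrm{Mat}_N)$. Compatibility with both convolutions reduces to the Peter–Weyl theorem.

## 1. Introduction

### The theorem

**Sheaves.** Let $\mathbf O=\mathbb C[[t]]$, and let $\mathrm{Gr}$ be the space of lattices in $\mathbb C((t))^N$. Let $\Gamma$ be $GL_N(\mathbf O)$ (the *classical case*) or $GL_N(\mathbf O)\rtimes\mathbb C^\times$ (the *quantum case*). For $m\le n$ put
$$Y_{m,n}=\mathrm{Gr}\times t^m\mathbf O^N/t^n\mathbf O^N .$$
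The equivariant constructible derived categories $D_\Gamma(Y_{m,n})$ embed in one another, by direct image as $m$ decreases and by pullback as $n$ increases. The $!$-pullback, the perverse pullback and the $*$-pullback give three unions $\mathcal C_!$, $\mathcal C_{!*}$, $\mathcal C_*$. Shifting by $[-Nn]$ on $Y_{m,n}$ gives equivalences $\varrho:\mathcal C_!\to\mathcal C_{!*}$ and $\varrho:\mathcal C_{!*}\to\mathcal C_*$.

We view objects as sheaves on the stack of triples $(L_1,L_2,v)$ of two lattices and a vector, normalized by $L_1=\mathbf O^N$. The Hecke category $\mathcal H=D_\Gamma(\mathrm{Gr})$, with unit $\delta$, acts on the left and on the right by convolution $*$. There are three products.

- On $\mathcal C_!$, the convolution $\mathcal F\diamond\mathcal F'$ is the direct image of $\mathcal F(L_1,L',v)\otimes^!\mathcal F'(L',L_2,v)$ to $(L_1,L_2,v)$.
- On $\mathcal C_*$, the convolution $\mathcal F\diamond\mathcal F'$ is the direct image of $\mathcal F(L_1,L',v)\otimes\mathcal F'(L',L_2,v')$ to $(L_1,L_2,v+v')$.
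- In the classical case, the fusion $\mathcal F\star\mathcal F'$ is the sheaf of nearby cycles of $\mathcal F\boxtimes\mathcal F'$ as two points of $\mathbb A^1$ collide (see §7).

**Modules.** Let $\check G=GL_N$ and $\mathsf G=GL(V_1)\times GL(V_2)$, where $V_1=V_2=\mathbb C^N$. For a smooth affine variety $Z$, let $\mathcal D(Z)$ be the Rees algebra of differential operators in the quantum case. In the classical case let it be the quotient $\mathcal O(T^*Z)$ by $\hbar$. Functions have degree $0$, while vector fields $\hbar\partial$ and $\hbar$ have degree $2$.

As ungraded algebras, $\mathcal D(\mathrm{Hom}(V_1,V_2))=\mathcal D(\mathrm{Hom}(V_2,V_1))$. This algebra is generated over $\mathbb C[\hbar]$ by the entries of matrices $A\in\mathrm{Hom}(V_1,V_2)$ and $B\in\mathrm{Hom}(V_2,V_1)$. Give it zero differential, with $\deg A=i$ and $\deg B=j$, and let $\mathcal M_{i,j}$ be the category of perfect $\mathsf G$-equivariant right dg modules. Adding the central weight of $GL(V_1)$ to the degree gives equivalences $\varrho:\mathcal M_{2,0}\to\mathcal M_{1,1}$ and $\varrho:\mathcal M_{1,1}\to\mathcal M_{0,2}$.

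For $X=\mathrm{Hom}(V_1,V_2)$ or $\mathrm{Hom}(V_2,V_1)$, matrix multiplication $X\times X\to X$ defines a convolution on $\mathcal M_{2,0}$ or $\mathcal M_{0,2}$ respectively:
$$M\diamond M'=\Big((M\boxtimes M')\otimes^L_{\mathcal D(X\times X)}\big(\mathcal O(X\times X)\otimes_{\mathcal O(X)}\mathcal D(X)\big)\Big)^{\check G}.$$
Here $\check G$ acts on the middle vector space. At $\hbar=0$ the transfer bimodule in this formula is the ring $\mathbb C[\mathcal Q^A]$ or $\mathbb C[\mathcal Q^B]$ of [BFGT, §3.4].

In the classical case $\mathcal M_{1,1}$ has the tensor product $\otimes$ of modules. As in [BFGT, §3.7], modules are viewed as supermodules, with parity given by $(1,-1)\in\mathsf G$.

**Theorem** ([BFGT, Theorems 3.6.1 and 5.1.1]). *In both the classical and the quantum case there are equivalences of triangulated categories*
$$\Phi^{2,0}:\mathcal M_{2,0}\simeq\mathcal C_!,\qquad \Phi^{1,1}:\mathcal M_{1,1}\simeq\mathcal C_{!*},\qquad \Phi^{0,2}:\mathcal M_{0,2}\simeq\mathcal C_* .$$
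*They commute with $\varrho$ and with the left and right actions of $\mathrm{Rep}\,\check G$. The functors $\Phi^{2,0}$ and $\Phi^{0,2}$ are monoidal for $\diamond$. In the classical case $\Phi^{1,1}$ is monoidal from $\otimes$ to $\star$.*

### Previous work and what is new

The only proof of the whole theorem that I know is that of [BFGT]. It uses hyperbolic localization and the pointwise purity of mirabolic IC sheaves [FGT]. It identifies the spectrum of an Ext algebra on two charts, compares the charts through a Chern class, and extends across codimension two. The quantum algebra is then found by a deformation argument. The monoidal statements use comonads, invariant theory of quivers and the Fourier transform.

Later computations of related algebras [Gi, Di, Fu] also proceed by gluing or by extension across codimension two. To my knowledge they do not treat the three products.

The proof below uses none of the tools just listed. Its new steps are these.

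1. One chart and a Poisson bracket argument determine the classical and quantum Ext algebras together (Proposition 3).
2. Purity is deduced from the Weyl relations (§5), so the theory of weights is not needed.
3. One Peter–Weyl computation treats both convolutions, with or without $\hbar$ (Lemma 5).

We also check compatibility with the associativity constraints. The further theorem of [BFGT, §4] on $GL_{N-1}(\mathbf O)$-equivariant sheaves is not reproved here.

No result of [BFGT] or [FGT] is used, but several ideas are borrowed. The Ext algebra, restriction to $v=0$, and the use of property (B) below come from [BFGT]. The orbits in Lemma 1 are those of [FGT]. The Euler class argument in Lemma 2 is familiar from [BFN]. Formality via a grading automorphism goes back to Deligne and Sullivan; see [GNPR, CH]. The twisting argument in §7 is Drinfeld's [Dr].

### Inputs

We use three results about the ordinary affine Grassmannian. For dominant $\lambda\in\mathbb Z^N$, let $\mathrm{Gr}^\lambda$ be the orbit of $t^\lambda\mathbf O^N$ and let $S_\lambda$ be its IC sheaf.

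**(S)** [MV] There is a tensor equivalence $U\mapsto S_U$ from $\mathrm{Rep}\,\check G$ to the perverse sheaves in $\mathcal H$, with $V_\lambda\mapsto S_\lambda$. The external product of $S_{U_1},\dots,S_{U_n}$ extends to a universally locally acyclic sheaf on the Beilinson–Drinfeld Grassmannian over $\mathbb A^n$, with fibre $S_{U_1\otimes\dots\otimes U_n}$ at the origin.

**(P)** [Lu] For $\mu\neq\lambda$, the stalks of $S_\lambda$ on $\mathrm{Gr}^\mu$ lie in degrees $-\dim\mathrm{Gr}^\mu-2i$, with $i$ a positive integer.

**(DS)** [BF, Theorem 5] The functor $U\mapsto S_U$ extends to a $\mathbb C[\hbar]$-linear monoidal equivalence $D^{\mathsf G}_{\mathrm{perf}}(\mathcal D(\check G))\simeq\mathcal H$, where the left side carries convolution.

The last result is also an input of [BFGT]. In [BF] it is phrased with Harish-Chandra bimodules, which arise by taking invariants under one factor of $\mathsf G$. It is written there for semisimple groups. For $\mathbb G_m$ it is immediate. The case of $GL_N$ follows by pullback along the isogeny $GL_N\to PGL_N\times\mathbb G_m$, which is monoidal and fully faithful on the relevant components.

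All categories carry their usual dg enhancements, and operations on dg categories are understood $\infty$-categorically. We write $\mathrm{Ext}$ for the sum of all the groups $\mathrm{Ext}^i$.

## 2. The two convolutions in parallel

Until the end of §6 we work in either column of the following table. Here $i$ is the inclusion of $\{v=0\}$.

| | case $!$ | case $*$ |
|---|---|---|
| $\mathcal C,\ \mathcal M$ | $\mathcal C_!,\ \mathcal M_{2,0}$ | $\mathcal C_*,\ \mathcal M_{0,2}$ |
| $X$ | $\mathrm{Hom}(V_1,V_2)$ | $\mathrm{Hom}(V_2,V_1)$ |
| $d(\lambda)$ | $\sum_j\max(-\lambda_j,0)$ | $\sum_j\max(\lambda_j,0)$ |
| $\langle L\rangle$, for a lattice $L$ | dualizing sheaf of $L$ | constant sheaf of $L$ |
| $r:\mathcal C\to\mathcal H$ | $i^!$ | $i^*$ |
| $\mathbf 1$ | $\delta\boxtimes\varinjlim\langle t^{-n}\mathbf O^N\rangle$ | $\delta\boxtimes\varinjlim\langle t^{n}\mathbf O^N\rangle$ |
| $\mathcal C^+$ | $\bigcup_n D_\Gamma(Y_{0,n})$ | $\bigcup_m D_\Gamma(Y_{m,0})$ |

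Call $\lambda$ *positive* if $d(\lambda)=0$. Call a representation of $\mathsf G$ positive if it is a sum of representations $V_\lambda\boxtimes V_\mu$ with $\lambda$ positive. Tensor products of positive representations are positive.

Let $X^\circ\cong\check G$ be the set of invertible elements of $X$. The Peter–Weyl and Cauchy formulas give
$$\mathcal O(X^\circ)=\bigoplus_\lambda V_\lambda\boxtimes V_\lambda^*\ \supset\ \mathcal O(X)=\bigoplus_{\lambda\text{ positive}}V_\lambda\boxtimes V_\lambda^*.\tag{1}$$
Also $X\cong V_\gamma\boxtimes V_\gamma^*$, where $\gamma$ is minuscule and $d(\gamma)=1$. The centre of $GL(V_1)$ scales $X$. We normalize its *weights* so that linear functions have weight $1$ and constant vector fields have weight $-1$.

Put $E=\delta\boxtimes\langle\mathbf O^N\rangle$. Let $\mathrm{Rep}\,\mathsf G$ act on $\mathcal C$ and $\mathcal H$ by $(U\boxtimes W)\cdot\mathcal F=S_U*\mathcal F*S_W$. We record two formal properties.

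**(A)** *The ind-object $\mathbf 1$ is the unit for $\diamond$. The Hecke actions come from the monoidal functor $\mathcal F\mapsto\mathcal F*\mathbf 1$, and $r$ is a monoidal left inverse to it. The natural map $\epsilon:E\to\mathbf 1$ satisfies $r(\epsilon)=\mathrm{id}_\delta$.*

In case $!$ this is base change. In case $*$, all sheaves are equivariant for scaling $v$, so $i^*$ is also the direct image to $\mathrm{Gr}$. The Künneth formula then applies.

**(B)** *The map $\epsilon\diamond\mathrm{id}:E\diamond\mathcal F\to\mathcal F$ is a positive cover.* This means that its source lies in $\mathcal C^+$ and its cone is right orthogonal to $\mathcal C^+$. Such a map is unique up to unique isomorphism.

Indeed, in case $!$ it is the counit $j_*j^!\mathcal F\to\mathcal F$, where $j$ is the inclusion of $\{v\in L_1\}$. In case $*$ it is the counit $p^*p_*\mathcal F\to\mathcal F$, where $p$ reduces $v$ modulo $L_1$.

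Write $\mathcal D=\mathcal D(X)$ and $\mathcal D^\circ=\mathcal D(X^\circ)$. Property (A) also holds for $\mathcal M$. There $\epsilon$ is the inclusion $\mathcal D\to\mathcal D^\circ$ and $r$ is restriction to $X^\circ$. Restriction is monoidal because a product of square matrices is invertible exactly when both factors are. The analogue of (B) is Lemma 5.

## 3. Two geometric lemmas

**Lemma 1.** *The objects $T\cdot E$, for $T\in\mathrm{Rep}\,\mathsf G$, generate $\mathcal C$. Those with $T$ positive generate $\mathcal C^+$.*

*Proof.* We show that $D_\Gamma(Y_{m,n})$ is generated by the objects $S_\lambda*E*S_\mu$ with $m\le\lambda_j\le n$ for all $j$.

Every $GL_N(\mathbf O)$-orbit contains a point $(L_2,v)$ with $L_2=t^\nu\mathbf O^N$ and $\nu$ dominant. Put
$$R=\mathrm{End}(L_1)\cap\mathrm{End}(L_2),\qquad L=Rv+t^nL_1.$$
The stabilizer of $L_2$ is $R^\times$, which is open in $R$. So $R^\times v$ is open and dense in $L/t^nL_1$. The stabilizer of $(L_2,v)$ is open in the affine space $1+\mathrm{Ann}_R(v)$, so it is connected.

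The lattice $L$ is $R$-stable. Since $R$ contains the diagonal matrices over $\mathbf O$, we have $L=t^\lambda\mathbf O^N$ with $m\le\lambda_j\le n$. For $i<j$, the ring $R$ also contains the elementary matrices $e_i\mapsto e_j$ and $e_j\mapsto t^{\nu_i-\nu_j}e_i$. Hence
$$0\le\lambda_i-\lambda_j\le\nu_i-\nu_j,$$
so $\lambda$ and $\mu=\nu-\lambda$ are dominant. By density, $(\lambda,\mu)$ determines the orbit, so finitely many orbits lie over $\mathrm{Gr}^\nu$. Loop rotation therefore preserves each orbit, and the stabilizers in $\Gamma$ are connected as well.

Up to shift, $S_\lambda*E*S_\mu$ is the direct image of the IC sheaf of the irreducible variety
$$\{(L',L_2,v):\ (L',L_2)\in\overline{\mathrm{Gr}^\lambda}\,\tilde\times\,\overline{\mathrm{Gr}^\mu},\ \ v\in L'/t^nL_1\}.$$
The convolution map is an isomorphism over $\mathrm{Gr}^{\lambda+\mu}$, so over our $L_2$ we must have $L'=L$. Thus $S_\lambda*E*S_\mu$ is supported on the closure of our orbit, and restricts to a shifted constant sheaf of rank one on the orbit. The constant sheaf generates the equivariant category of the orbit. Induction on the support finishes the proof. ∎

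**Lemma 2.** *For $U,W\in\mathrm{Rep}\,\check G$, the map*
$$r:\mathrm{Ext}(S_U*E,\,E*S_W)\to\mathrm{Ext}(S_U,S_W)$$
*is injective, and both sides lie in even degrees. For $U=W=V_\lambda$, the source is nonzero in degree $0$ if and only if $\lambda$ is positive. For $U=W=V_\gamma$, it is nonzero in degree $2$.*

*Proof.* Let $\Delta_\mu$ and $\nabla_\mu$ be the $!$- and $*$-extensions of $\mathbb C_{\mathrm{Gr}^\mu}[\dim\mathrm{Gr}^\mu]$. First replace $S_U,S_W$ by $\Delta_\mu,\nabla_{\mu'}$. By adjunction, both sides vanish unless $\mu=\mu'$. In that case the map is
$$\mathrm{Ext}_K(\langle L_2\rangle,\langle L_1\rangle)\to H_K^\bullet(\mathrm{pt}),$$
where $K\subset\Gamma$ is the connected stabilizer of $L_2=t^\mu\mathbf O^N$.

Let $\mathcal N$ be $L_2/(L_1\cap L_2)$ in case $!$, and $L_1/(L_1\cap L_2)$ in case $*$. It has dimension $d(\mu)$. By the Thom isomorphism, the source is free over $H_K^\bullet(\mathrm{pt})$ on one generator of degree $2d(\mu)$, which $r$ sends to the Euler class of $\mathcal N$. This class is nonzero, because the scalar matrices in $K$ act on $\mathcal N$ by scaling. Since $H_K^\bullet(\mathrm{pt})$ is an evenly graded domain, the map is injective and both sides are even.

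By (P), $S_\lambda$ is a finite iterated extension of one copy of $\Delta_\lambda$ and of objects $\Delta_\mu[2i]$ with $i>0$. Dually, it is built from one $\nabla_\lambda$ and objects $\nabla_\mu[-2i]$ with $i>0$. By evenness, all the resulting long exact sequences break into short exact sequences. This proves the first assertion.

For $U=W=V_\lambda$, only the pair $(\Delta_\lambda,\nabla_\lambda)$ can contribute in degree $0$. Its contribution starts in degree $2d(\lambda)$. This proves the other two assertions. ∎

## 4. The Ext algebra

Let $\mathfrak E$ be the internal Ext algebra of $E$. It is the graded algebra with $\mathsf G$-action defined by
$$\mathrm{Hom}_{\mathsf G}(T,\mathfrak E)=\mathrm{Ext}(T\cdot E,E).$$
By rigidity of $\mathrm{Rep}\,\mathsf G$, the objects $T\cdot E$ and their Ext groups form the category of free equivariant modules $T\otimes\mathfrak E$, compatibly with the action of $\mathrm{Rep}\,\mathsf G$.

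By (DS), the internal Ext algebra of $\delta$ is $\mathcal D^\circ$. So $r$ gives an algebra homomorphism $\mathfrak E\to\mathcal D^\circ$. On the multiplicity space of $U\boxtimes W^*$, it is the map of Lemma 2. That lemma and (1) therefore give
$$\mathfrak E\subset\mathcal D^\circ,\qquad \mathfrak E^0=\mathcal O(X),\qquad \mathfrak E^2\text{ contains a copy of the representation }X.\tag{2}$$

Write $\mathfrak E_\hbar$ and $\mathfrak E_{\rm cl}$ for the quantum and classical algebras. Evenness and the Gysin sequence for loop rotation give $\mathfrak E_{\rm cl}=\mathfrak E_\hbar/\hbar$. The same holds for Ext groups between the $S_U$. We need (DS) only on these objects, and we take its classical version to be the reduction of the quantum one.

**Proposition 3.** *The equivalence* (DS) *can be chosen so that $\mathfrak E=\mathcal D$ inside $\mathcal D^\circ$.*

*Proof.* The subalgebra $\mathfrak E_{\rm cl}\subset\mathcal O(T^*X^\circ)$ is commutative, so commutators in $\mathfrak E_\hbar$ lie in $\hbar\mathfrak E_\hbar$. Hence $\mathfrak E_{\rm cl}$ is closed under the Poisson bracket.

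Let $x_a$ be linear coordinates on $X$, and let $y_a$ be the conjugate momenta. Take a homogeneous element
$$f=\sum_{|I|=n}f_I(x)\,y^I\in\mathfrak E_{\rm cl}^{2n},\qquad f_I\in\mathcal O(X^\circ).$$
The $x_a$ lie in $\mathfrak E_{\rm cl}$. Bracketing $f$ with $x_a$ exactly $I_a$ times, for each $a$, gives
$$\pm I!\,f_I\in\mathfrak E_{\rm cl}^0=\mathcal O(X).$$
Thus $\mathfrak E_{\rm cl}\subset\mathcal O(T^*X)$.

The copy of $X$ in (2) now consists of polynomial vector fields of weight $-1$. These are constant, and by dimension we get all constant vector fields. So $\mathfrak E_{\rm cl}=\mathcal O(T^*X)$.

Lift the constant vector fields equivariantly to $\mathfrak E_\hbar^2$. The lift has the form $\xi\mapsto\hbar(\partial_\xi+g_\xi)$, for an equivariant linear map $g:X\to\mathcal O(X^\circ)$. By (1) such a map is unique up to a scalar, so $g_\xi=c\,\partial_\xi\log\det$ for some $c\in\mathbb C$. By graded Nakayama, these lifts, $\mathcal O(X)$ and $\hbar$ generate $\mathfrak E_\hbar$. Therefore
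$$\mathfrak E_\hbar={\det}^{-c}\,\mathcal D\,{\det}^{c}.$$

Conjugation by $\det^c$ is an equivariant automorphism of $\mathcal D^\circ$ that is trivial modulo $\hbar$. Since $\det$ is multiplicative, it induces a monoidal autoequivalence for convolution, which is the identity on $\mathrm{Rep}\,\check G$. Composing (DS) with it, we may assume $c=0$. ∎

## 5. Formality and the equivalence

Identify the coefficient field with $\overline{\mathbb Q}_\ell$. The comparison functor from étale to analytic constructible complexes is fully faithful and respects the sheaf operations [BBD, §6.1]. By Lemma 1, its image contains all our objects.

Choose an automorphism $\sigma$ of the ground field $\mathbb C$ on which the $\ell$-adic cyclotomic character has infinite order. All our spaces and maps are defined over $\mathbb Q$. So $\sigma$ acts on $\mathcal C$ and $\mathcal H$, compatibly with $E$, $r$ and the convolutions. It multiplies $\hbar\in H^2(B\mathbb G_m)$ by a scalar $q$ that is not a root of unity.

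Call a complex with an automorphism $\sigma$ *pure* if its odd cohomology vanishes and $\sigma$ acts on $H^{2i}$ by $q^i$.

The tensor autoequivalence $\sigma$ of $\mathrm{Rep}\,\check G$ fixes the class of every irreducible, so it is isomorphic to the identity. Fix such a tensor isomorphism. It makes all the $S_U$ and $T\cdot E$ into $\sigma$-equivariant objects. Then $\sigma$ acts on $\mathcal D=\mathfrak E\subset\mathcal D^\circ$ by graded algebra automorphisms commuting with $\mathsf G$.

**This action is pure.** It is trivial in degree $0$, because morphisms between the $S_U$ come from $\mathrm{Rep}\,\check G$. It preserves the constant vector fields, because they are the elements of $\mathcal D$ of degree $2$ and weight $-1$. Since $\sigma x_b=x_b$ and $\sigma\hbar=q\hbar$, the relations
$$[\hbar\partial_a,x_b]=\delta_{ab}\hbar$$
force $\sigma(\hbar\partial_a)=q\,\hbar\partial_a$. So $\mathcal D$ and its localization $\mathcal D^\circ$ are pure. The classical case follows by reduction modulo $\hbar$.

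We use the following form of the principle that purity implies formality.

**Lemma 4.** *Let $\mathcal A$ be an idempotent complete stable dg category with an autoequivalence $\sigma$. Let $\mathcal P$ be a generating family of $\sigma$-equivariant objects such that all $\mathrm{RHom}(P,P')$ are pure. Let $H\mathcal P$ be the graded category formed by their Ext groups.*

*(a) There is a canonical equivalence $\mathcal A\simeq\mathrm{Perf}(H\mathcal P)$. It is coherently natural for $\sigma$-equivariant functors, in any number of variables, that take generators to generators.*

*(b) Suppose that $\mathcal A$ and $\sigma$ are monoidal, possibly without unit, and that all $\mathrm{RHom}(P,P_1\diamond\dots\diamond P_n)$ are pure. Then the resulting monoidal structure on $\mathrm{Perf}(H\mathcal P)$ is determined by the graded spaces $\mathrm{Ext}(P,P_1\diamond\dots\diamond P_n)$ and their substitution maps $(f;g_1,\dots,g_n)\mapsto(g_1\diamond\dots\diamond g_n)f$.*

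*Proof.* The ring $\mathbb C[\sigma^{\pm1}]$ is hereditary, so a pure complex is equivalent to its cohomology. Let $C,C'$ be pure with zero differential. Then $\sigma-1$ is zero on $\mathrm{Hom}^0(C,C')$ and invertible on every other $\mathrm{Hom}^n(C,C')$. Thus the space of $\sigma$-equivariant maps $C\to C'$ is the discrete set $\mathrm{Hom}^0(C,C')$.

Consequently pure complexes form a symmetric monoidal $\infty$-category equivalent to the ordinary category of evenly graded vector spaces. Any category, functor, action or monoidal structure enriched in pure complexes is therefore canonically equivalent to its cohomology. This proves (a).

For (b), let $\mathcal W$ be the monoidal envelope of the coloured operad formed by the complexes $\mathrm{RHom}(P,P_1\diamond\dots\diamond P_n)$. Its objects are the nonempty words in $\mathcal P$, its product is concatenation, and
$$\mathrm{RHom}_{\mathcal W}(P_1\cdots P_m,\,w)=\bigoplus_{w=w_1\cdots w_m}\ \bigotimes_i\mathrm{RHom}_{\mathcal A}(P_i,\pi w_i).$$
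Here $\pi:\mathcal W\to\mathcal A$ is the monoidal functor that multiplies out a word. These complexes are pure, so the monoidal dg category $\mathcal W$ is determined by the stated data.

The extension $\pi:\mathrm{Perf}(\mathcal W)\to\mathcal A$ preserves $\mathrm{RHom}(P,-)$ for $P\in\mathcal P$. So it has a fully faithful left adjoint, namely the inclusion $\mathcal A=\mathrm{Perf}(\mathcal P)\subset\mathrm{Perf}(\mathcal W)$. Hence $\mathcal A$ is the monoidal Verdier quotient of $\mathrm{Perf}(\mathcal W)$ by the right orthogonal of $\mathcal P$. ∎

Apply (a) to the generators $T\cdot E$. By Lemma 1 and Proposition 3, we obtain a $\mathrm{Rep}\,\mathsf G$-linear equivalence
$$\Phi:\mathcal M\xrightarrow{\ \sim\ }\mathcal C,\qquad T\otimes\mathcal D\mapsto T\cdot E.$$
On generators and their Ext groups, $r\Phi$ is restriction to $X^\circ$ followed by (DS). This defines $\Phi^{2,0}$ and $\Phi^{0,2}$.

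## 6. Convolution

Let $\mathcal M^+\subset\mathcal M$ be generated by the $T\otimes\mathcal D$ with $T$ positive. By Lemma 1, $\Phi(\mathcal M^+)=\mathcal C^+$, so $\Phi$ preserves positive covers.

For a finitely generated $\mathsf G$-equivariant $\mathcal O(X)$-module $Q$, put $I(Q)=Q\otimes_{\mathcal O(X)}\mathcal D$. The functor $I$ is exact. Let $Q^+$ be the largest positive subrepresentation of $Q$. It is a submodule, because $\mathcal O(X)$ is positive.

**Lemma 5.** *The map $\epsilon\diamond\mathrm{id}:\mathcal D\diamond I(Q)\to I(Q)$ is the inclusion $I(Q^+)\subset I(Q)$. It is a positive cover.*

*Proof.* The definition of convolution gives $I(Q')\diamond I(Q)=I\big((Q'\otimes Q)^{\check G}\big)$. By (1), the inclusion
$$(\mathcal O(X)\otimes Q)^{\check G}\subset(\mathcal O(X^\circ)\otimes Q)^{\check G}$$
is $Q^+\subset Q$. This proves the first claim.

The module $Q^+$ is finitely generated and graded by weight, so it has a finite minimal equivariant free resolution. The generators at each step form a subrepresentation of $Q^+$ or of the preceding term. By induction they are positive. Hence $I(Q^+)\in\mathcal M^+$.

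As a representation, $I(Q/Q^+)$ is a sum of terms $(Q/Q^+)\otimes\mathrm{Sym}^nX$. If $T$ is positive, then so is $T\otimes\mathrm{Sym}^nX^*$, whereas $Q/Q^+$ has no positive constituent. Therefore
$$\mathrm{Ext}(T\otimes\mathcal D,\,I(Q/Q^+))=\mathrm{Hom}_{\mathsf G}(T,I(Q/Q^+))=0.\qquad∎$$

**Proposition 6.** *The equivalence $\Phi$ is monoidal for $\diamond$.*

*Proof.* Let $P$ and $P_i=(U_i\boxtimes W_i)\cdot E$ be generators. Applying $\epsilon$ to all copies of $E$ but the last gives a map
$$\kappa:P_1\diamond\dots\diamond P_n\longrightarrow P'=\big((U_1\otimes W_1\otimes\dots\otimes W_{n-1}\otimes U_n)\boxtimes W_n\big)\cdot E.$$
Define $\kappa$ in $\mathcal M$ in the same way.

By (B) and Lemma 5, on both sides $\kappa$ is built from $P_n$ by alternately applying left Hecke operators and taking positive covers. So $\Phi$ identifies the two maps $\kappa$. In $\mathcal M$, Lemma 5 shows that $\kappa$ is an inclusion of modules with zero differential. Thus on both sides $\kappa$ embeds $\mathrm{Ext}(P,P_1\diamond\dots\diamond P_n)$ in $\mathrm{Ext}(P,P')$, with the same image.

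By (A), $r(\kappa)$ is the identity of $rP_1*\dots*rP_n$. Also $r$ is injective on $\mathrm{Ext}(P,P')$. Hence on both sides
$$r:\mathrm{Ext}(P,P_1\diamond\dots\diamond P_n)\longrightarrow\mathrm{Ext}(rP,\,rP_1*\dots*rP_n)$$
is injective, and the two images correspond under (DS). Since $r$ and (DS) are monoidal, this identification respects substitution.

Let $\sigma$ act on $\mathcal M$ through multiplication by $q^i$ in degree $2i$ of $\mathcal D$. On both sides the spaces $\mathrm{Ext}(P,P_1\diamond\dots\diamond P_n)$ are then pure, because $r$ embeds them equivariantly in pure spaces. Lemma 4(b) applies. ∎

## 7. Fusion

In this section we are in the classical case, with $\mathcal C=\mathcal C_*$ and $\Phi=\Phi^{0,2}$. The algebra $\mathcal D$ is commutative and evenly graded.

### Recollections

Let $\mathcal Y_n\to\mathbb A^n$ be the Beilinson–Drinfeld stack of triples $(L_1,L_2,v)$. Here $L_1,L_2$ are rank $N$ bundles on the formal neighbourhood of points $z_1,\dots,z_n$, identified away from these points, and $v$ is a section away from them.

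Over the real chamber $z_1<\dots<z_n$ we have the sheaf $\mathcal F_1\boxtimes\dots\boxtimes\mathcal F_n$. Take its $*$-extension to the closed chamber and restrict to $z=0$. Call the result $\star_n(\mathcal F_1,\dots,\mathcal F_n)$. Then $\star_2$ is the nearby cycle functor $\star$. It commutes with $\sigma$, once $\sigma$ is extended to Puiseux series coefficientwise.

*Hecke linearity.* The locally acyclic kernels of (S) have proper support, so convolution with them commutes with these extensions and restrictions. This gives coherent isomorphisms
$$\star_n(T_1\cdot\mathcal F_1,\dots,T_n\cdot\mathcal F_n)\cong(T_1\otimes\dots\otimes T_n)\cdot\star_n(\mathcal F_1,\dots,\mathcal F_n),$$
which are $\sigma$-equivariant for $n=2$. As in [MV], we insert Koszul signs according to the parity of the components of $\mathrm{Gr}$, so that the symmetry on representations is the usual one. We call functors with this structure, and transformations respecting it, *multilinear*.

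*Unit.* Consider the closed locus in $\mathcal Y_2$ where the modification and the poles are supported at $z_2$. Restriction to the disc around $z_2$ is smooth. So $\mathcal F$ pulls back to a locally acyclic family on this locus, equal to $E\boxtimes\mathcal F$ off the diagonal and to $\mathcal F$ on it. Hence $E\star\mathcal F\cong\mathcal F$, and likewise $\mathcal F\star E\cong\mathcal F$, compatibly with the Hecke actions.

*Associativity.* Specializing through the two walls of the chamber gives multilinear maps
$$(\mathcal F_1\star\mathcal F_2)\star\mathcal F_3\longleftarrow\star_3(\mathcal F_1,\mathcal F_2,\mathcal F_3)\longrightarrow\mathcal F_1\star(\mathcal F_2\star\mathcal F_3).$$
They are isomorphisms when all $\mathcal F_i=E$, hence always, by Lemma 1. This is the associativity constraint. The pentagon identity follows in the same way from $\star_4$.

### The comparison

**Proposition 7.** *The equivalence $\Phi$ is monoidal from $\otimes_{\mathcal D}$ to $\star$.*

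*Proof.* The bifunctor $\star$ is multilinear and $E\star E=E$. So it takes generators to generators, and on their Ext groups it is given by an equivariant algebra map $\mathcal D\otimes\mathcal D\to\mathcal D$. By the unit property, this map is the identity on each factor, so it is multiplication. Lemma 4(a) now gives a multilinear isomorphism
$$J:\Phi(M\otimes_{\mathcal D}M')\cong\Phi M\star\Phi M'.$$

Through $J$, the associativity constraint of $\star$ becomes a multilinear automorphism $\alpha$ of the triple tensor product. It was defined using real chambers, so we do not assume that it commutes with $\sigma$. We remove it by adjusting $J$.

As a multilinear functor, the $n$-fold tensor product is given by the equivariant $(\mathcal D^{\otimes n},\mathcal D)$-bimodule $\mathcal D$. By the Koszul resolution, its graded endomorphism algebra is
$$\mathrm{Ext}_{\mathcal D^{\otimes(n+1)}}(\mathcal D,\mathcal D)^{\mathsf G}=(\mathcal D\otimes\Lambda^{\otimes n})^{\mathsf G}.$$
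Here $\Lambda=\mathrm{Ext}_{\mathcal D}(\mathbb C,\mathbb C)$ is the exterior algebra on $X\oplus X^*$.

Degree plus weight equals $1$ on the generators of $\mathcal D$ and $0$ on those of $\Lambda$. Invariants have weight $0$, so the endomorphisms of degree $0$ form the algebra $(\Lambda^{\otimes n})^{\mathsf G}$. This algebra is finite-dimensional and local. It is commutative because its elements are even.

The generators of $\Lambda$ act on tensor products by the Leibniz rule. So, as $n$ varies, these algebras form the $\mathsf G$-invariants in the cobar complex of the Hopf algebra $\Lambda$ with primitive generators. The $n$-th cohomology of that cobar complex is $\mathrm{Sym}^n(X\oplus X^*)$. For $n=3$ all its weights are odd, so it has no invariants.

The pentagon identity reads
$$\partial_0\alpha\cdot\partial_2\alpha\cdot\partial_4\alpha=\partial_1\alpha\cdot\partial_3\alpha,$$
where the $\partial_i$ are the coface maps. It shows that $\alpha$ has constant term $1$ and that $\log\alpha$ is a $3$-cocycle. Hence $\log\alpha$ is the coboundary of some $\beta\in(\Lambda^{\otimes2})^{\mathsf G}$. Composing $J$ with $\exp(\pm\beta)$ makes $\alpha=1$. An equivalence compatible with the associativity constraints is automatically compatible with units. ∎

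## 8. End of the proof

It remains to compare the three normalizations. Suppose that $z\cdot\mathrm{Id}\in GL(V_1)$ acts on $T$ by $z^d$. The definitions give, both for sheaves and for modules,
$$\varrho(T\cdot\mathcal F)=T\cdot\varrho(\mathcal F)[-d].\tag{3}$$
Also $\varrho^2$ takes $E\in\mathcal C_!$ to $E\in\mathcal C_*$.

**Compatibility with $\varrho$.** Accompany each shift $[2i]$ by the Tate twist $(i)$, and allow such shifts of generators in Lemma 4. This preserves purity and makes $\varrho^2:\mathcal C_!\to\mathcal C_*$ commute with $\sigma$. By Lemma 4(a) and (3), the functors $\varrho^2\Phi^{2,0}$ and $\Phi^{0,2}\varrho^2$ then differ by the twist by a graded, $\mathbb C[\hbar]$-linear, $\mathsf G$-equivariant automorphism $\theta$ of $\mathcal D$.

By degree, weight and Schur's lemma, $\theta(A)=aA$ and $\theta(B)=bB$ for scalars $a,b$. The Weyl relations give $ab=1$ in the quantum case, and the classical $\theta$ is the reduction of the quantum one. So $\theta$ is the action of a central element of $\mathsf G$. The action of that element on modules is an isomorphism between the twist by $\theta$ and the identity functor. Hence $\varrho^2\Phi^{2,0}\cong\Phi^{0,2}\varrho^2$.

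Define $\Phi^{1,1}=\varrho^{-1}\Phi^{0,2}\varrho$. The three equivalences now commute with $\varrho$.

**Hecke actions.** Each category is a direct sum of components indexed by $e\in\mathbb Z$. For sheaves, $e$ is the relative index $[L_1:L_2]$. For modules, it is the character of the diagonal scalars in $\mathsf G$. The equivalences preserve $e$.

By (3), $\varrho$ commutes with the right action and $\varrho'=\varrho[e]$ commutes with the left action. Since also $\Phi^{1,1}\cong\varrho'^{-1}\Phi^{0,2}\varrho'$, the functor $\Phi^{1,1}$ commutes with both actions.

**Fusion.** On sheaves, $\varrho$ commutes with $\star$, because nearby cycles commute with shifts. On modules, $\varrho'$ is the regrading by the central character of $GL(V_2)$. The parity convention for $\otimes$ is exactly the one that makes this regrading monoidal. The shift $[e]$ is monoidal too, since $e$ is additive. So Proposition 7 shows that $\Phi^{1,1}$ is monoidal from $\otimes$ to $\star$.

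Together with Proposition 6, this proves the Theorem. ∎

## References

- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [BF] R. Bezrukavnikov, M. Finkelberg, *Equivariant Satake category and Kostant–Whittaker reduction*, Mosc. Math. J. 8 (2008), 39–72.
- [BFGT] A. Braverman, M. Finkelberg, V. Ginzburg, R. Travkin, *Mirabolic Satake equivalence and supergroups*, Compos. Math. 157 (2021), 1724–1765; arXiv:1909.11492.
- [BFN] A. Braverman, M. Finkelberg, H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II*, Adv. Theor. Math. Phys. 22 (2018).
- [CH] J. Cirici, G. Horel, *Étale cohomology, purity and formality with torsion coefficients*, arXiv:1806.03006.
- [Di] B. da Silveira Dias, *Rankin–Selberg duality via gluing*, arXiv:2607.22965.
- [Dr] V. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990).
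- [FGT] M. Finkelberg, V. Ginzburg, R. Travkin, *Mirabolic affine Grassmannian and character sheaves*, Selecta Math. 14 (2009).
- [Fu] H. Fu, *Derived Weil representation and relative Langlands duality*, arXiv:2603.26058.
- [Gi] V. Ginzburg, *Pointwise purity, derived Satake, and symplectic duality*, arXiv:2508.15958.
- [GNPR] F. Guillén, V. Navarro, P. Pascual, A. Roig, *Moduli spaces and formal operads*, arXiv:math/0402098.
- [Lu] G. Lusztig, *Singularities, character formulas, and a $q$-analog of weight multiplicities*, Astérisque 101–102 (1983).
- [MV] I. Mirković, K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007), 95–143.
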